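\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\CZ}{CZ}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cross}{cr}
\DeclareMathOperator{\Int}{int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\epsilon}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\Surg}{\R^{3}_{\Lambda}}
\newcommand{\half}{\tfrac{1}{2}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Reeb dynamics of contact surgery diagrams via a contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

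\begin{document}

\begin{abstract}
Avdek proved that a contact surgery diagram in $(\R^{3},\xi_{std})$ determines contact forms on the surgered manifold whose closed Reeb orbits correspond to cyclic words of Reeb chords, with Conley--Zehnder indices and homology classes that can be read from the diagram. We give a short, self-contained proof. In suitable coordinates the orbit of a word is the fixed point of a contraction, and one inequality for slopes gives both its hyperbolicity and its index.

The argument applies to every chord generic link as it stands. It also gives hyperbolicity and the index formula for all orbits of a single contact form at once.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the closed Reeb orbits of contact $3$-manifolds presented by surgery. Equip $\R^{3}$ with
\[
\alpha_{std}=dz-y\,dx,\qquad \xi_{std}=\ker\alpha_{std},
\]
so that the Reeb vector field is $\partial_{z}$. A \emph{contact surgery diagram} is an oriented Legendrian link $\Lambda=\bigcup\Lambda_{i}\subset\R^{3}$ with a coefficient $c_{i}=\pm1$ on each component. Contact $c_{i}$ surgery along the $\Lambda_{i}$ yields a contact manifold $(\Surg,\xi_{\Lambda})$. Every closed, connected contact $3$-manifold with a point removed is of this form \cite{DG}.

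Write $\pi(x,y,z)=(x,y)$ for the Lagrangian projection. We call $\Lambda$ \emph{chord generic} if the only singularities of $\pi|_{\Lambda}$ are transverse double points. Over each of these lies a \emph{chord}, a vertical segment with both ends on $\Lambda$.

\subsection{The chords-to-orbits theorem}

Our purpose is to give a simple proof of the following form of Avdek's theorem \cite[Theorem 1.1]{Av}. Closed orbits are taken up to a shift of parameter, and multiple covers are included.

\begin{thm}\label{Thm:Main}
Let $\Lambda$ be a chord generic contact surgery diagram. There are a constant $\e_{0}>0$, nested tubular neighborhoods $N_{\e}$ of $\Lambda$ for $\e\leq\e_{0}$, and contact forms $\alpha_{\e}$ such that the following hold for every $\e<\e_{0}$.
\begin{enumerate}
\item Contact surgery along $N_{\e}$ yields $(\Surg,\xi_{\Lambda})$ with the contact form $\alpha_{\e}$.
\item Outside of $N_{\e}$ we have $\alpha_{\e}=\alpha_{std}$.
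\item There is a bijection $w\mapsto\gamma_{w}$ from cyclic words of composable chords of $\Lambda$ to closed Reeb orbits of $\alpha_{\e}$ (Theorem \ref{Thm:Orbits}).
\item Every $\gamma_{w}$ is hyperbolic (Theorem \ref{Thm:Orbits}).
\item The oriented diagram gives sections $X,Y$ of $\xi_{\Lambda}$ which form a symplectic basis along every $\gamma_{w}$. The set $X^{-1}(0)=Y^{-1}(0)$ lies in $\R^{3}\setminus N_{\e}$ and consists of one transverse push-off of each $\Lambda_{i}$ with $\rot(\Lambda_{i})\neq0$ (Theorem \ref{Thm:Framing}).
\item The index $\CZ_{X,Y}(\gamma_{w})$ and the class $[\gamma_{w}]\in H_{1}(\Surg)$ are given by explicit combinatorial formulas (Theorems \ref{Thm:CZ} and \ref{Thm:H1}).
\end{enumerate}
\end{thm}

In \cite{Av} the link is given by a front, and may first be moved by a Legendrian isotopy which preserves the front up to isotopy. An arbitrarily small isotopy of this kind makes it chord generic, so Theorem \ref{Thm:Main} contains \cite[Theorem 1.1]{Av}. To read the formulas directly from the front, use Ng's resolution \cite[Proposition 2.2]{Ng}. The formulas are the same as those of \cite[Theorems 6.1, 7.1, 9.1]{Av}.

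We gain a little in two respects. First, no special position is required of $\Lambda$. Second, $\e_{0}$ does not depend on the word. In \cite{Av} the index formula is proved for $\e$ small in terms of the word length, and the same is true of hyperbolicity unless all the $c_{i}$ agree.

\subsection{Method and earlier work}

For Legendrian surgery, and below any given action, the correspondence between words and orbits is due to Bourgeois, Ekholm, and Eliashberg \cite{BEE,Ek}. Vaugon \cite{V} found a similar description of the orbits created by a bypass attachment, using hyperbolic fixed points and obtaining indices by following the angle of a vector. For general surgery diagrams the only proof we know is that of \cite{Av}. It normalizes the link, its neighborhood, and the gluing map so that the return maps become affine. It then finds orbits in nested quadrilaterals, expands products of matrices in powers of $\e^{-1}$, and computes the index by an induction on word length with Robbin--Salamon crossing forms.

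We keep the gluing map of \cite{Av}, which is close to that of Foulon and Hasselblatt \cite{FH}, and dispense with all of these steps. Let $p$ be the coordinate across the ribbon of $\Lambda$. We record an orbit only by the values $p_{k}$ of $p$ on its successive passages through the surgery region. Since the two strands at a crossing are transverse, each pair $(p_{k-1},p_{k})$ determines the position of the orbit near a chord. The orbit then closes up exactly when
\[
p_{k}=\e\,F_{k}(p_{k-1},p_{k},p_{k+1})\quad\text{for all }k,
\]
where the $F_{k}$ and their derivatives are bounded independently of $\e$ and of the word. This is a contraction. Its linearization preserves a cone, and the index is found by counting how often the expanding line meets the direction of the link.

Solving a three-term recurrence in this way is the method of the \emph{anti-integrable limit} of Aubry and Abramovici \cite{AA}; see also \cite{MM,SM}. Invariant cones are a standard test for hyperbolicity, used for contact surgery in \cite{FH}. The crossing count in Section \ref{Sec:H1} is essentially Avdek's, with the link pushed off in place of the orbit.

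We do not revisit the holomorphic curve applications in the later sections of \cite{Av}. The vanishing theorem for contact homology obtained there has been extended in \cite{LZ} and, by other methods, in \cite{ALZ}.

\subsection{Outline of the paper}

Section \ref{Sec:Data} defines the combinatorial quantities in the formulas. Section \ref{Sec:Model} constructs $\alpha_{\e}$, which gives items (1) and (2). Section \ref{Sec:Orbits} proves (3) and (4), Section \ref{Sec:Framing} proves (5), and Sections \ref{Sec:CZ} and \ref{Sec:H1} prove (6). No result of \cite{Av} is used.

\section{Combinatorial data associated to chords}\label{Sec:Data}

\subsection{Words and capping paths}

Parameterize each $\Lambda_{i}$ by $q\in S^{1}=\R/\Z$, following its orientation. The chord $r_{j}$ runs upward from its \emph{tail} $q_{j}^{-}\in\Lambda_{l_{j}^{-}}$ to its \emph{tip} $q_{j}^{+}\in\Lambda_{l_{j}^{+}}$. We set $c_{j}^{\pm}=c_{l_{j}^{\pm}}$ and write $\sgn_{j}$ for the sign of the crossing. Thus $\sgn_{j}=+1$ when the under-strand passes from the right of the over-strand to its left.

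The pair $(r_{j},r_{j'})$ is \emph{composable} if $l_{j}^{+}=l_{j'}^{-}$. Its \emph{capping path} $\eta_{j,j'}$ is the embedded arc of $\Lambda$ which follows the orientation from $q_{j}^{+}$ to $q_{j'}^{-}$. Let $L_{j,j'}$ be the increase of $q$ along it. No tip is also a tail, as there are no triple points, so $0<L_{j,j'}<1$.

A \emph{cyclic word} $w=r_{j_{1}}\cdots r_{j_{n}}$ is a sequence of chords indexed by $k\in\Z/n\Z$, taken up to rotation, in which every pair $(r_{j_{k}},r_{j_{k+1}})$ is composable. It determines the loop
\[
\Gamma_{w}=r_{j_{1}}*\eta_{j_{1},j_{2}}*\cdots*r_{j_{n}}*\eta_{j_{n},j_{1}}\subset\R^{3}.
\]

\subsection{Rotation numbers}

The \emph{degree} of a loop of lines in $\R^{2}$ is its net number of counterclockwise half-turns. Follow the tangent line of $\pi(\Gamma_{w})$, and at each corner turn it clockwise, by less than a half-turn, from the under-strand to the over-strand. Let $m(w)$ be the degree of the resulting loop.

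Being an integer, $m(w)$ is unchanged by isotopies of the plane. To compute it we may therefore redraw the diagram so that, at the crossings, all over-strands have slope $-1$ and all under-strands have slope $+1$. The redrawn diagram need not be the projection of a Legendrian link. The tangent line now turns by $-\frac{\pi}{2}$ at each corner and by some angle $\theta_{j,j'}\in\frac{\pi}{2}+\pi\Z$ along $\eta_{j,j'}$. Hence
\begin{equation}\label{Eq:Rot}
m(w)=\sum_{k=1}^{n}\rot_{j_{k},j_{k+1}},\qquad \rot_{j,j'}:=\lfloor\theta_{j,j'}/\pi\rfloor .
\end{equation}

\subsection{Crossing monomials}

Let $\mu_{i}$ be the meridian of $\Lambda_{i}$ with $\lk(\mu_{i},\Lambda_{i})=1$. Following \cite{Av}, set
\[
\cross_{j}=\half(c_{j}^{-}+\sgn_{j})\,\mu_{l_{j}^{-}}+\half(c_{j}^{+}+\sgn_{j})\,\mu_{l_{j}^{+}}.
\]
Each time the interior of $\eta_{j,j'}$ passes through a crossing, over or under a strand of some $\Lambda_{i}$, record $\mu_{i}$ multiplied by the sign of that crossing. The sum of these terms is $\cross_{j,j'}$.

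\section{Model geometry for the surgery}\label{Sec:Model}

\subsection{Neighborhoods}

Let $A_{\delta}$ be a disjoint union of annuli $[-\delta,\delta]\times S^{1}$ with coordinates $(p,q)$, one for each component of $\Lambda$. Write $\omega=dx\wedge dy$.

\begin{lemma}
For small $\delta$ there are an immersion $\iota:A_{\delta}\to\R^{2}$ and an embedding $\Phi:[-\delta,\delta]\times A_{\delta}\to\R^{3}$ with
\begin{gather*}
\Phi(0,0,q)=\Lambda(q),\qquad \pi\Phi(z,p,q)=\iota(p,q),\\
\iota^{*}\omega=dp\wedge dq,\qquad \Phi^{*}\alpha_{std}=dz+p\,dq .
\end{gather*}
\end{lemma}

\begin{proof}
Let $g(q)=\pi\Lambda(q)$, and let $\nu(q)$ be the normal vector with $\omega(\nu,g')=1$. The map $(t,q)\mapsto g(q)+t\nu(q)$ pulls $\omega$ back to
\[
\big(1+t\,\omega(\nu,\nu')\big)\,dt\wedge dq=dp\wedge dq,\qquad p=t+\half t^{2}\omega(\nu,\nu').
\]
Written in the coordinates $(p,q)$, this map is $\iota$. The form $\iota^{*}(y\,dx)+p\,dq$ is closed, and on $\{p=0\}$ it is the differential of the height of $\Lambda$. So it equals $d\zeta$ for a function $\zeta$ extending that height. Put $\Phi(z,p,q)=(\iota(p,q),\zeta(p,q)+z)$. This is a local diffeomorphism which is injective on $\{z=p=0\}$, and hence an embedding for small $\delta$.
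\end{proof}

We call the image $N_{\delta}$ and use $(z,p,q)$ as coordinates on it. The field $\partial_{z}$ has the same meaning in both coordinate systems, and $\partial_{p}$ points to the right of $\pi(\Lambda)$. The \emph{top}, \emph{bottom}, and \emph{sides} of $N_{\delta}$ are the faces $z=\delta$, $z=-\delta$, and $p=\pm\delta$.

\subsection{Coordinates at a crossing}

Near the crossing $\pi(r_{j})$, the two sheets of $\iota$ give two positively oriented charts of the plane: $(p,q)$ from the lower sheet and $(p',q')$ from the upper. The strands $\{p=0\}$ and $\{p'=0\}$ are transverse, so \emph{$(p,p')$ is also a coordinate system}. In it we write
\begin{equation}\label{Eq:uv}
q=q_{j}^{-}+u_{j}(p,p'),\qquad q'=q_{j}^{+}+v_{j}(p,p'),
\end{equation}
where $u_{j},v_{j}$ are smooth real functions vanishing at the origin. Let $D_{j}(\delta)$ be the square $\{|p|,|p'|\leq\delta\}$.

\begin{lemma}\label{Lemma:Overlap}
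There is $\delta_{0}>0$ such that for $\delta\leq\delta_{0}$ the squares $D_{j}(\delta)$ are disjoint, and $\iota|_{A_{\delta}}$ is two-to-one over them and one-to-one elsewhere. Consequently, a vertical ray leaving the top of $N_{\delta}$ meets $N_{\delta}$ again exactly when it leaves from the lower sheet over some $D_{j}(\delta)$. It then enters the bottom of the upper sheet.
\end{lemma}

\begin{proof}
Consider pairs of distinct points of $A_{\delta}$ with the same image, as $\delta\to0$. Since $\iota$ is locally injective, they can accumulate only at pairs of distinct points of $\{p=0\}$ with the same image, that is, at the two ends of a chord. Near such a pair the claim is the definition of $D_{j}(\delta)$.
\end{proof}

\subsection{Choice of constants}

Fix a smooth function $f:\R\to[0,1]$ which vanishes on $(-\infty,-\half]$, has $f'>0$ on $(-\half,\half)$, and satisfies $f(-t)=1-f(t)$. Choose $K,\beta,b>0$ so that
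\begin{enumerate}
\item the first partial derivatives of $u_{j},v_{j}$ on $D_{j}(\delta_{0})$ are at most $K$ in absolute value,
\item every $L_{j,j'}$ lies in $[2\beta,1-2\beta]$, and
\item $f'\geq b$ on $f^{-1}([\beta,1-\beta])$.
\end{enumerate}
For the rest of the paper we assume
\begin{equation}\label{Eq:Eps}
0<\e<\e_{0}:=\min\Big\{\frac{\delta_{0}}{4},\ \frac{\beta}{4K},\ \frac{b}{5K}\Big\}.
\end{equation}

\subsection{The gluing map}\label{Sec:Gluing}

On the annulus of $\Lambda_{i}$ define
\[
s(p)=f(c_{i}p/\e),\qquad h(p)=\int_{-\infty}^{p}t\,s'(t)\,dt .
\]
The function $s'$ is even, is supported in $|p|\leq\e/2$, and has $\int|s'|=1$. So $h$ is supported in $|p|\leq\e/2$ and $|h|\leq\e/2$. The map
\[
\psi(z,p,q)=(z-h(p),\,p,\,q+s(p))
\]
preserves $dz+p\,dq$, because $h'=ps'$. It is the identity where $|p|\geq\e/2$, because there $s$ is $0$ or $1$.

Remove the interior of $N_{\e}$ from $\R^{3}$ and insert the solid tori
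\[
W=\{(z,p,q)\in\R\times A_{\e}\ :\ -\e\leq z\leq\e+h(p)\},
\]
identifying collars by $\psi$ along the top and by the identity along the bottom and sides. The forms $\alpha_{std}$ and $dz+p\,dq$ combine to a smooth contact form $\alpha_{\e}$ on the resulting manifold.

Let $\lambda_{i}$ be a curve in $\partial N_{\e}$ along $\Lambda_{i}$ with $z$ and $p$ constant, oriented by $q$. This is the longitude given by the contact framing. The boundary of a disk $\{q=\mathrm{const}\}\subset W$, oriented by $dz\wedge dp$, crosses the top in the direction of increasing $p$, and on the way $s$ changes by $c_{i}$. So it is glued to $\mu_{i}+c_{i}\lambda_{i}$. Moreover $W$ is tight, since each component lies in the $1$-jet space of $S^{1}$. After rounding corners, this is the definition of contact $c_{i}$ surgery \cite{DG}. The result is therefore $(\Surg,\xi_{\Lambda})$, and items (1) and (2) of Theorem \ref{Thm:Main} hold.

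The Reeb field of $\alpha_{\e}$ is $\partial_{z}$ on both pieces. A trajectory which enters the bottom of $N_{\e}$ at $(p,q)$ makes a \emph{passage} through $W$ with $p$ constant, and leaves the top of $N_{\e}$ at $(p,q+s(p))$.

\section{From chords to orbits}\label{Sec:Orbits}

\begin{thm}\label{Thm:Orbits}
Recording the squares $D_{j}(\e)$ over which a closed Reeb orbit of $\alpha_{\e}$ travels outside of $W$ gives a bijection between closed orbits and cyclic words. The orbit $\gamma_{w}$ of a word of length $n$ is hyperbolic: its linearized return map has a real eigenvalue of absolute value greater than $2^{n}$.
\end{thm}

\subsection{The contraction}

Since $z$ increases along trajectories in both pieces, a closed orbit alternates between passages through $W$ and vertical \emph{segments} outside. Index the segments in order by $k\in\Z/n\Z$. By Lemma \ref{Lemma:Overlap}, segment $k$ lies over a square $D_{j_{k}}(\e)$, and $w=r_{j_{1}}\cdots r_{j_{n}}$ is a cyclic word.

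Let $p_{k}$ be the value of $p$ on passage $k$, which joins segment $k$ to segment $k+1$, and put $\pp=(p_{k})\in[-\e,\e]^{n}$. Segment $k$ then lies over the point with coordinates $(p,p')=(p_{k-1},p_{k})$. By \eqref{Eq:uv}, passage $k$ joins its two segments precisely when $s(p_{k})\equiv\Delta_{k}(\pp)$ modulo $1$, where
\[
\Delta_{k}(\pp)=L_{j_{k},j_{k+1}}+u_{j_{k+1}}(p_{k},p_{k+1})-v_{j_{k}}(p_{k-1},p_{k}).
\]
Conversely, any $\pp\in[-\e,\e]^{n}$ satisfying these $n$ congruences defines a closed orbit with word $w$.

On $D_{j}(\e)$ we have $|u_{j}|,|v_{j}|\leq2K\e$, so \eqref{Eq:Eps} gives $\Delta_{k}\in[\beta,1-\beta]$ on all of $[-\e,\e]^{n}$. As $s$ takes values in $[0,1]$, the congruences are equalities, and they say
\begin{equation}\label{Eq:Fixed}
p_{k}=c_{j_{k}}^{+}\,\e\,f^{-1}\big(\Delta_{k}(\pp)\big),\qquad k\in\Z/n\Z .
\end{equation}
The right-hand side maps $[-\e,\e]^{n}$ to itself. In the maximum norm each $\Delta_{k}$ is $4K$-Lipschitz, so this map has Lipschitz constant at most $4K\e/b<1$. Hence \eqref{Eq:Fixed} has exactly one solution.

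Rotating the word rotates the solution and shifts the parameter of the orbit. This proves the bijection in Theorem \ref{Thm:Orbits}. By uniqueness, powers of a word correspond to covers of its orbit. Since $s(p_{k})\in[\beta,1-\beta]$, the solution also satisfies
\begin{equation}\label{Eq:Steep}
|p_{k}|<\e/2,\qquad c_{j_{k}}^{+}\,s'(p_{k})\geq b/\e>5K .
\end{equation}

\subsection{Hyperbolicity}

Carry a non-zero vector of $\xi_{\Lambda}$ along $\gamma_{w}$ by the linearized flow, now letting $k$ run through $\Z$. Its projection to the plane is constant along each segment, and its $dp$ component is a constant $a_{k}$ along passage $k$. On segment $k$ it therefore has components $(dp,dp')=(a_{k-1},a_{k})$.

\begin{lemma}\label{Lemma:Slope}
Suppose that $|a_{k-1}|\leq|a_{k}|$. Let $\sigma_{k}$ be the slope $dq/dp$ of the vector on segment $k+1$, in the lower chart. Then
\[
c_{j_{k}}^{+}\,\sigma_{k}>3K\qquad\text{and}\qquad|a_{k+1}|>2|a_{k}|.
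\]
\end{lemma}

\begin{proof}
The vector is non-zero, so $a_{k}\neq0$. It enters passage $k$ with slope $dv_{j_{k}}(a_{k-1},a_{k})/a_{k}\in[-2K,2K]$. The map $(p,q)\mapsto(p,q+s(p))$ adds $s'(p_{k})$ to the slope, so the first claim follows from \eqref{Eq:Steep}. For the second,
\[
3K|a_{k}|<|\sigma_{k}a_{k}|=|du_{j_{k+1}}(a_{k},a_{k+1})|\leq K|a_{k}|+K|a_{k+1}| .\qedhere
\]
\end{proof}

The lines on segment $1$ with $|dp|\leq|dp'|$ form a closed interval in the projective line. By Lemma \ref{Lemma:Slope} the linearized return map sends this interval into itself, so it fixes a line $E$ in it. The eigenvalue on $E$ has absolute value $|a_{n+1}/a_{1}|>2^{n}$. This completes the proof of Theorem \ref{Thm:Orbits}.\qed

\begin{rmk}
The same argument gives the chords-to-chords correspondence of \cite[Theorem 5.1]{Av}. Suppose the link has further components $\Lambda^{0}$ on which no surgery is performed, and choose the constants for the whole link. A Reeb chord of $\Lambda^{0}$ after surgery amounts to a composable word $r_{j_{1}}\cdots r_{j_{n}}$, with only its first tail and last tip on $\Lambda^{0}$, and a solution of \eqref{Eq:Fixed} for $0<k<n$ with $p_{0}=p_{n}=0$. Each such word has exactly one solution. The chord is non-degenerate, since $a_{0}=0$ forces $a_{n}\neq0$.
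\end{rmk}

\section{The framing $(X,Y)$}\label{Sec:Framing}

Next to the component of $N_{\e}$ around $\Lambda_{i}$, consider the solid torus $V_{i}$ and its core $T_{i}$,
\[
V_{i}=\{|z|\leq\e,\ \e\leq c_{i}p\leq3\e\},\qquad T_{i}=\{z=0,\ p=2c_{i}\e\}.
\]
We regard $V=\bigcup V_{i}$ as a subset of both $\R^{3}$ and $\Surg$. The knot $T_{i}$, oriented by $q$, lies outside of $N_{\e}$. It is a transverse push-off of $\Lambda_{i}$, with the sign of $c_{i}$, since $\alpha_{std}(\partial_{q})=p$.

\begin{thm}\label{Thm:Framing}
There are smooth sections $X,Y$ of $\xi_{\Lambda}$ with the following properties.
\begin{enumerate}
\item Outside of $W\cup V$ they equal $\partial_{x}+y\partial_{z}$ and $\partial_{y}$.
\item They form a symplectic basis of $(\xi_{\Lambda},d\alpha_{\e})$ on $\Surg\setminus V$, and this set contains every closed orbit.
\item $X^{-1}(0)=Y^{-1}(0)$ is the union of those $T_{i}$ with $\rot(\Lambda_{i})\neq0$, and
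\[
\PD(c_{1}(\xi_{\Lambda}))=-\sum_{i}c_{i}\rot(\Lambda_{i})[T_{i}]=\sum_{i}\rot(\Lambda_{i})\mu_{i}.
\]
\end{enumerate}
\end{thm}

\subsection{Undoing the surgery away from $V$}

Choose a smooth $\chi:\R\to[0,1]$ with $0\leq\chi'\leq1/\e$ which is $0$ near $(-\infty,-\e]$ and $1$ near $[\e/2,\infty)$. Define
\[
\Theta:W\to N_{\e},\qquad\Theta(z,p,q)=\big(z-\chi(z)h(p),\ p,\ q+\chi(z)s(p)\big).
\]
This is a diffeomorphism because $|\chi'h|\leq\half$. It agrees with the gluing map near the top, the bottom, and the side $c_{i}p=-\e$. The remaining side $S_{i}=\{c_{i}p=\e\}$ lies in $V_{i}$. So $\Theta$ extends by the identity to a diffeomorphism
\[
\Theta:\Surg\setminus V\to\R^{3}\setminus V .
\]

\begin{lemma}\label{Lemma:Homotopy}
The orbit $\gamma_{w}$ misses $V$, and $\Theta(\gamma_{w})$ is homotopic to $\Gamma_{w}$ in $\R^{3}\setminus V$. The projections of the loops in this homotopy consist of arcs of the curves $\iota(\{p=\mathrm{const}\})$, meeting transversely at corners where they switch from the lower sheet to the upper.
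\end{lemma}

\begin{proof}
Let $\pp\in[-\e/2,\e/2]^{n}$ be arbitrary. Say that a loop in $\R^{3}$ has \emph{type $\pp$} if it alternates between vertical segments over the points $(p_{k-1},p_{k})\in D_{j_{k}}(\e/2)$, running from the lower sheet of $N_{\e}$ to the upper, and paths in $N_{\e}\cap\{p=p_{k}\}$ along which $q$ increases monotonically by $\Delta_{k}(\pp)$. By the definition of $\Delta_{k}$, such loops exist and can be chosen continuously in $\pp$. Two loops of the same type are homotopic through loops of that type.

By Lemma \ref{Lemma:Overlap}, a vertical line over $D_{j}(\e/2)$ meets $N_{3\e}$ only where $|p|\leq\e/2$. So all of these loops miss $V$, and by \eqref{Eq:Steep} so does $\gamma_{w}$. The loop $\Theta(\gamma_{w})$ has type $\pp$ for the solution $\pp$ of \eqref{Eq:Fixed}, while $\Gamma_{w}$ has type $0$. Use loops of type $t\pp$ for $t\in[0,1]$.
\end{proof}

\subsection{Construction of the framing}

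\begin{proof}[Proof of Theorem \ref{Thm:Framing}]
Outside of $W\cup V$, identify $\xi_{\Lambda}$ with $\R^{2}$ by $d\pi$. In $W$, identify $\xi_{\Lambda}$ with $TA_{\e}$ by projecting along $\partial_{z}$, and then with $\R^{2}$ by the differential of the area-preserving immersion
\begin{equation}\label{Eq:IotaZ}
\iota_{z}(p,q)=\iota\big(p,\,q+\chi(z)s(p)\big).
\end{equation}
The two identifications are symplectic, and they match wherever $\Theta$ agrees with the gluing map. Let $(X,Y)$ correspond to $(\partial_{x},\partial_{y})$. With Lemma \ref{Lemma:Homotopy}, this gives (1) and (2).

The same formulas define $(X,Y)$ on a collar of $\partial V_{i}$ in $V_{i}$: we use $\iota(p,q+\chi(z))$ near $S_{i}$ and $\iota(p,q)$ near the other three faces. These agree near the edges of $S_{i}$. Comparison with the standard basis $(\partial_{x}+y\partial_{z},\partial_{y})$ gives a map from the collar to $\SL(2,\R)\simeq S^{1}$.

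We find its degree on the boundary of a disk $\{q=\mathrm{const}\}\subset V_{i}$, oriented by $dz\wedge dp$. Only $S_{i}$ contributes. As $z$ increases along $S_{i}$, the point $q+\chi(z)$ goes once around $\Lambda_{i}$, so $d\iota_{z}(\partial_{q})$ turns $\rot(\Lambda_{i})$ times relative to $\partial_{x}$. Equivalently, $X$ turns $-\rot(\Lambda_{i})$ times relative to $\partial_{q}$. The boundary of the disk runs up $S_{i}$ if $c_{i}=+1$ and down $S_{i}$ if $c_{i}=-1$. The degree is therefore $-c_{i}\rot(\Lambda_{i})$.

If $\rot(\Lambda_{i})=0$, the map to $\SL(2,\R)$ extends over $V_{i}$, and so does the basis. Otherwise, take polar coordinates $(\rho,\varphi)$ about $T_{i}$ in the $(z,p)$-plane and extend the map over $V_{i}\setminus T_{i}$, independently of $\rho$ for small $\rho$. Multiply $X$ and $Y$ by a function of $\rho$ which is $1$ near $\partial V_{i}$, is positive for $\rho>0$, and vanishes to infinite order at $\rho=0$. The resulting sections are smooth and vanish exactly on $T_{i}$, where $X$ has multiplicity $-c_{i}\rot(\Lambda_{i})$. Finally, $[T_{i}]=\lambda_{i}=-c_{i}\mu_{i}$ in $H_{1}(\Surg)$ by Section \ref{Sec:Gluing}. This proves (3).
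\end{proof}

\section{Conley--Zehnder indices}\label{Sec:CZ}

\begin{thm}\label{Thm:CZ}
For every cyclic word $w=r_{j_{1}}\cdots r_{j_{n}}$,
\[
\CZ_{X,Y}(\gamma_{w})=m(w)+\#\{k:c_{j_{k}}^{+}=+1\}=\sum_{k=1}^{n}\big(\rot_{j_{k},j_{k+1}}+\delta_{1,c_{j_{k}}^{+}}\big),
\]
where $\delta_{\ast,\ast}$ is the Kronecker delta.
\end{thm}

\begin{proof}
The index of a hyperbolic orbit is the degree, in the given trivialization, of the loop of lines obtained by carrying an eigenline of the return map around the orbit \cite[Section 3.2]{H}. So $\CZ_{X,Y}(\gamma_{w})=\deg E$, with $E$ as in Section \ref{Sec:Orbits}.

We compare $E$ with a second loop of lines $\ell\subset\xi_{\Lambda}$ along $\gamma_{w}$. On each passage let $\ell=\ker dp$. On each segment let $\ell$ turn steadily clockwise, by less than a half-turn, from $\ker dp$ to $\ker dp'$. By \eqref{Eq:IotaZ}, in the basis $(X,Y)$ the line $\ell$ is the tangent line of $\pi\Theta(\gamma_{w})$, turned clockwise at the corners. The homotopy of Lemma \ref{Lemma:Homotopy} then shows that $\deg\ell=m(w)$.

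The difference $\deg E-\deg\ell$ is the signed count of times at which $E=\ell$. Lemma \ref{Lemma:Slope} applies to a vector in $E$ for every $k\geq1$. In particular $a_{k}\neq0$, so $E\neq\ell$ during the passages. On segment $k+1$ the line $E$ is constant while $\ell$ turns clockwise, so a meeting counts $+1$. Use the positively oriented lower chart $(p,q)$. There the slope of $\ell$ decreases from $+\infty$ to the slope of $\ker dp'$, which is $\partial u_{j_{k+1}}/\partial p\in[-K,K]$. The slope of $E$ is greater than $3K$ if $c_{j_{k}}^{+}=+1$ and less than $-3K$ if $c_{j_{k}}^{+}=-1$. The lines therefore meet once in the first case and never in the second.

This proves the first equality. The second is \eqref{Eq:Rot}.
\end{proof}

\section{Homology classes of closed orbits}\label{Sec:H1}

\begin{thm}\label{Thm:H1}
The group $H_{1}(\Surg)$ has generators $\mu_{i}$ and relations
\[
(\tb(\Lambda_{i})+c_{i})\mu_{i}+\sum_{i'\neq i}\lk(\Lambda_{i},\Lambda_{i'})\mu_{i'}=0 .
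\]
For every cyclic word $w=r_{j_{1}}\cdots r_{j_{n}}$,
\[
[\gamma_{w}]=\sum_{i}\lk(\Gamma_{w},T_{i})\,\mu_{i}=\frac{1}{2}\sum_{k=1}^{n}\big(\cross_{j_{k}}+\cross_{j_{k},j_{k+1}}\big),
\]
where the last sum is formed and halved in $\bigoplus\Z\mu_{i}$.
\end{thm}

\begin{proof}
The first homology of the link exterior is free on the $\mu_{i}$, and in it $\lambda_{i}=\tb(\Lambda_{i})\mu_{i}+\sum_{i'\neq i}\lk(\Lambda_{i},\Lambda_{i'})\mu_{i'}$. Gluing in $W$ kills the classes $\mu_{i}+c_{i}\lambda_{i}$, which gives the presentation.

Represent $\mu_{i}$ on $\partial N_{4\e}$. There it is also a meridian of $T_{i}$, and it is fixed by $\Theta$. The class of a loop in $\R^{3}\setminus V$ is given by its linking numbers with the $T_{i}$, so the first formula for $[\gamma_{w}]$ follows from Lemma \ref{Lemma:Homotopy}.

Each linking number is half the signed count of crossings between $\pi(\Gamma_{w})$ and $\pi(T_{i})$. The curve $\pi(T_{i})$ runs parallel to $\pi(\Lambda_{i})$, on its right if $c_{i}=+1$ and on its left if $c_{i}=-1$. So these crossings occur only near crossings of $\Lambda$. Where the interior of a capping path passes through a crossing, it meets the push-off of the other strand once, with the sign of that crossing. These terms add up to $\sum_{k}\cross_{j_{k},j_{k+1}}$.

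It remains to consider a corner of $\pi(\Gamma_{w})$ at a chord $r_{j}$. If $\sgn_{j}=+1$, the curve arrives from the right of the over-strand and departs to the right of the under-strand. If $\sgn_{j}=-1$, both sides are the left. So the curve meets the push-off of the over-strand exactly when $c_{j}^{+}=\sgn_{j}$, and that of the under-strand exactly when $c_{j}^{-}=\sgn_{j}$. Each such crossing has sign $\sgn_{j}$, and the corner contributes $\cross_{j}$.
\end{proof}

This completes the proof of Theorem \ref{Thm:Main}.

\begin{ex}
The $\tb=-1$ unknot projects to a figure eight with one chord $r$. The crossing is negative, and the capping path turns by $\frac{3\pi}{2}$ and has no crossings in its interior. For $c=-1$ we get $\CZ_{X,Y}(\gamma_{r^{n}})=n$ and $[\gamma_{r}]=-\mu$, the generator of $H_{1}=\Z/2\Z$. For $c=+1$ we get $\CZ_{X,Y}(\gamma_{r^{n}})=2n$ and $[\gamma_{r}]=0$. Both agree with \cite[Section 12.1]{Av}.
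\end{ex}

\end{document}
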